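\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\biboptions{authoryear}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eq}[1]{Eq.~(\ref{eq:#1})}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\begin{frontmatter}
\title{\textbf{Robust amplifiers of selection and their limits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Population structure can raise the fixation probability of a beneficial mutant, but on superstars this effect vanishes when the update rule or the origin of mutations is changed (Jamieson-Lane and Hauert 2015 \emph{J. Theor. Biol.} \textbf{382} 44--56). Here we determine how much amplification can survive such changes on unweighted graphs without self-loops. In a large well-mixed population, a mutant with small advantage $s$ fixes with probability about $s$. We construct directed graphs on which it fixes with probability at least $(1-o(1))\log\log(1/s)/(2\log(1/s))$ under all four standard update rules and all their mixtures, whether mutations arise spontaneously or at birth. This is optimal, including the constant, even for death-birth updating alone. On undirected graphs the best probability that can be guaranteed under all four rules is of order $\sqrt{s}$. Robust amplification by an arbitrarily large factor is therefore possible. The largest factor previously reported for death-birth updating was $3/2$, and required weighted links.
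\end{abstract}

\begin{keyword}
Moran process \sep evolutionary graph theory \sep amplifiers of selection \sep death-birth updating \sep voter model
\end{keyword}
\end{frontmatter}

\section{Introduction}

Most beneficial mutations are lost. A cell that divides one percent faster than its competitors has only about a one percent chance of founding the lineage that replaces them. Whether spatial arrangement can improve these odds is a basic question about structured populations. An answer is of most use if it does not depend on details of the life cycle, which are seldom known.

The usual setting for this question is the Moran process \citep{moran}. A mutant of fitness $r=1+s$ appears among $N-1$ residents of fitness $1$, and offspring replace existing individuals until one type remains. Without structure the mutant wins with probability
\begin{align}
\label{eq:moran}
\rho_M=\frac{1-r^{-1}}{1-r^{-N}},
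\end{align}
which is close to $s$ when $1/N\ll s\ll1$. \citet{lieberman} placed the population on a graph and discovered amplifiers, on which a beneficial mutant does better. They proposed that superstars make its fixation almost certain. \citet{diaz13} disproved their formula and \citet{jlh} revised it. Rigorous constructions with fixation probability tending to one were then given for directed graphs \citep{galanis} and for undirected graphs \citep{giakkoupis,goldberg}.

These results assume that birth precedes death, that fitness acts on birth, and that mutations arise at a uniformly random node. \citet{jlh} argued that superstars lose their advantage if any one of the three assumptions is changed, and suggested that this may explain why such structures have not been observed. Later work reinforced the picture. Most small graphs suppress selection when death comes first \citep{hindersin}, and under death-Birth updating no graph achieves a fixation probability above $r/(r+1)$ \citep{tkadlec}. Mutation at birth defeats the classical amplifiers \citep{adlam}, and rules out certain fixation unless both weights and self-loops are allowed \citep{pavlogiannis}.

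The positive results are modest. \citet{allen21} found amplifiers without self-loops for mutation at birth. \citet{allen20} found weighted graphs that amplify weak selection under death-Birth updating, by a factor of up to $3/2$, and \citet{richter21,richter23} found small unweighted examples with a much weaker effect. \citet{svoboda} built weighted graphs that amplify under both Birth-death and death-Birth updating for $1<r<1.2$. They report $3/2$ as the best known death-Birth factor, and ask for large and substantially strong unweighted death-Birth amplifiers. For small $s$, the best death-Birth fixation probability on unweighted graphs could thus have been anywhere between about $s$ and about $1/2$.

Here we close this gap, asymptotically for directed graphs and up to a constant factor for undirected graphs. Moreover, the optimum is attained by graphs that do at least as well under every update rule and mutation process considered by \citet{jlh}.

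\section{Model}

\subsection{Moran process on graphs}

All graphs have a node set $V$ of size $N\ge2$ and are strongly connected, unweighted and free of self-loops. A graph is undirected if every link runs both ways. We write $d_v^+$ and $d_v^-$ for the out- and in-degree of $v$, and $d_v$ in the undirected case. A state is a vector $\xi\in\{0,1\}^V$, where $1$ marks a mutant. Let $x_v$ be the fraction of mutants among the upstream neighbours of $v$, and $y_v$ the fraction among its downstream neighbours.

There are four standard update rules. Under $Bd$ and $bD$ a parent is chosen from the whole population, and its offspring replaces a downstream neighbour. Under $dB$ and $Db$ a victim is chosen from the whole population, and an upstream neighbour fills the vacancy. The capital letter marks the step that depends on fitness. Parents are chosen in proportion to fitness ($B$) or uniformly ($b$), and victims in inverse proportion to fitness ($D$) or uniformly ($d$).

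We run the process in continuous time, which does not change fixation probabilities. Along a link $u\to v$, a resident replaces a mutant at rate $b_{uv}$ and a mutant replaces a resident at rate $rb_{uv}$, where
\begin{align}
\label{eq:rates}
\begin{array}{c|cccc}
 & Bd & bD & dB & Db\\ \hline
b_{uv} & \dfrac1{d_u^+} & \dfrac1{d_u^+\,(r-(r-1)y_u)} & \dfrac1{d_v^-\,(1+(r-1)x_v)} & \dfrac1{r\,d_v^-}
\end{array}
\end{align}
A \emph{mixture} is a fixed convex combination of these four sets of rates, and the pure rules are special cases. If $\delta$ is the total weight of $dB$ and $Db$, the rate along $u\to v$ at $r=1$ is
\begin{align*}
w_{uv}=w(u,v)=\frac{1-\delta}{d_u^+}+\frac{\delta}{d_v^-}.
\end{align*}
We put $w_{uv}=0$ if there is no link. The temperature of $v$ is $T_v=\sum_u w_{uv}$, so that $\sum_vT_v=N$.

Let $\rho_v$ be the fixation probability of a single mutant at $v$. The overall fixation probability is $\rho=\frac1N\sum_v\rho_v$ for \emph{spontaneous mutation}, and $\rho=\frac1N\sum_vT_v\rho_v$ for \emph{mutation at birth}. Under $dB$ and $Db$ the two agree, because $T_v=1$.

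\subsection{Ladder stars}

Fix $0<s\le1/2$. A \emph{hub of size $n$} is a complete graph, with two-way links, on a set $Q\cup P$ where $|Q|=n$ and $|P|=\lfloor sn/10\rfloor\ge1$. Nodes of $Q$ have no other links. The nodes of $P$, called ports, may have further links as long as their out-degrees are at most $3n$.

A \emph{ladder star} consists of such a hub and $n$ identical branches. Each branch has a \emph{core}, which is a complete two-way graph on $m\ge2$ nodes with a distinguished node $z_0$, and a \emph{ladder} of $\ell\ge2$ further nodes $z_1,\dots,z_\ell$. The remaining links inside a branch are
\begin{align*}
z_0\to z_1,\qquad z_j\to z_{j-1}\quad(1\le j\le\ell),\qquad z_i\to z_j\quad(1\le i<j\le\ell).
\end{align*}
Every ladder node has a link to every port, and one fixed port $p_0$ has a link to the node $z_\ell$ of every branch. Thus $N=n(\ell+m+1)+|P|$. Put
\begin{align*}
\Lambda(s)=\frac{\log\log(1/s)}{2\log(1/s)}.
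\end{align*}

\begin{theorem}
\label{thm:dir}
In the following, $o(1)$ denotes a function of $s$ alone that vanishes as $s\to0$.
\begin{itemize}
\item[(a)] Under $dB$ or $Db$ with $r=1+s$, every graph with $N\ge\log(1/s)$ has $\rho\le(1+o(1))\Lambda(s)$.
\item[(b)] For every small $s$ there are $\ell$, $m$ and $c_s>0$ such that all sufficiently large ladder stars with these parameters satisfy
\begin{align*}
\rho\ge(1-o(1))\Lambda(s)\quad\text{for }r\ge1+s,\qquad \rho\le e^{-c_sN}\quad\text{for }r\le\frac1{1+s},
\end{align*}
for every mixture and for both mutation processes.
\end{itemize}
\end{theorem}

\subsection{Lollipop stars}

Our undirected graph has two parts joined by one link, an arrangement borrowed from \citet{svoboda}. Let $k\ge4$ be a power of two.

The first part serves the rules $dB$ and $Db$. There is an absolute constant $c_0>0$ such that, for every large even order, some cubic graph has at least $c_0|S|$ links leaving each set $S$ that contains at most half of its nodes \citep{bollobas}. Take such a graph on $kn$ nodes and split its nodes into $n$ groups of size $k$. Make each group the set of \emph{leaves} of a complete binary tree. To the root of each tree attach a path of $k$ links, ending in a \emph{terminal}. Now replace every node by two adjacent \emph{twins}, and every link by all four links between the corresponding twins. Finally, extend each pair of terminal twins to a clique of size $k$ by adding $k-2$ new nodes. A doubled tree, with its path and clique, is called an \emph{arm}. It has $7k-4$ nodes, and those outside the clique have degree at most $9$.

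The second part serves $Bd$ and $bD$. It is a hub of size $kn$ with $kn$ pendant paths of two nodes each, spread as evenly as possible over the ports. Linking one port to a non-terminal clique node of one arm completes the \emph{lollipop star}, which has $N\le11kn$ nodes.

\begin{theorem}
\label{thm:und}
There is an absolute constant $c>0$ such that the following holds for $0<s\le1/2$.
\begin{itemize}
\item[(a)] Under $dB$ or $Db$ with $r=1+s$, every undirected graph has $\rho\le21\sqrt s+1/N$.
\item[(b)] There are $k$ and $c_s>0$ such that all sufficiently large lollipop stars with this $k$ have the following properties, for both mutation processes. If $r\ge1+s$, then $\rho\ge c\sqrt s$ under $dB$ and $Db$, and $\rho\ge c$ under $Bd$ and $bD$. If $r\le1/(1+s)$, then $\rho\le e^{-c_sN}$ under all four rules.
\end{itemize}
\end{theorem}

\section{Proof}

The upper bounds rest on a comparison with neutral drift, which reduces the problem to asking how long a graph can preserve neutral diversity. The lower bounds use branches that preserve it for about as long as possible. A mutant lineage sheltered in a branch then makes many attempts to invade a large region in which selection is effective. We give the argument here and prove the remaining lemmas in the appendices.

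\subsection{Neutral drift}

We write $\LL$ for the generator of the process, $\LL_0$ for the generator at $r=1$, and $c_v$ for the current rate at which $v$ changes type. For $r\ge1$, \eq{rates} gives
\begin{align}
\label{eq:compare}
w_{uv}/r\le b_{uv}\le w_{uv}\le rb_{uv}\le rw_{uv}.
\end{align}
In addition, $rb_{uv}$ is non-decreasing in $r$ and $b_{uv}$ is non-increasing. Hence $\LL F\ge\LL_0F$ for every non-decreasing function $F$ of the state. Exchanging the two types turns each pure rule at fitness $r$ into a constant multiple of the same rule at fitness $1/r$. It therefore turns a mixture into a constant multiple of a mixture. We use this to treat deleterious mutants.

In the neutral process, give every node its own label at time $0$, and call the set of nodes carrying a given label a \emph{clan}. Each clan evolves like the descendants of a single neutral mutant. For $A\subseteq V$ let
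\begin{align*}
u_A(t)=\frac1N\sum_{v\in A}\PP(\text{the clan founded at $v$ is non-empty at time $t$}).
\end{align*}
Traced backwards in time, a line of descent is a random walk that jumps from $v$ to $u$ at rate $w_{uv}$. We call this the ancestral walk. If $Z_t$ is the set of nodes occupied by coalescing ancestral walks started from all nodes, then $u_A(t)=\E|Z_t\cap A|/N$. This is the standard duality of the voter model \citep[Chapter~V]{liggett}.

\subsection{Timescales}

Averaged over starting nodes, selection has little effect on a lineage before a time of order $s^{-2}$, whatever the graph.

\begin{lemma}
\label{lem:time}
For every graph, mixture, $A\subseteq V$ and $t\ge0$, and for $r=1+s>1$,
\begin{align}
\label{eq:time}
\frac1N\sum_{v\in A}\rho_v\le\Bigl(\sqrt{u_A(t)}+s\sqrt t\Bigr)^2.
\end{align}
\end{lemma}

\begin{proof}
Let $\PP_0$ and $\PP_s$ be the laws of the trajectory on $[0,t]$, without and with selection, starting from one mutant at a uniformly random node. Let $c_v^0$ be the neutral rate at which $v$ changes type. The likelihood formula for Markov jump processes gives the relative entropy
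\begin{align*}
H(\PP_0\,|\,\PP_s)=\E_0\int_0^t\sum_{v:\,c_v^0>0}c_v^0\,\psi(c_v/c_v^0)\,dt',\qquad\psi(z)=z-1-\log z.
\end{align*}
By \eq{compare}, $c_v/c_v^0\in[1/r,r]$, and $\psi\le s^2/2$ on this interval. In the labelled process, replacements occur at total rate $N$ and each alters at most two clans. A uniformly chosen clan therefore changes at most $2t$ times in expectation, and $H(\PP_0\,|\,\PP_s)\le s^2t$.

The squared Hellinger distance $\int(\sqrt{d\PP_s}-\sqrt{d\PP_0})^2$ is at most the relative entropy \citep[Lemma~2.4]{tsybakov}. By the triangle inequality in $L^2$, every event $B$ satisfies $\sqrt{\PP_s(B)}\le\sqrt{\PP_0(B)}+s\sqrt t$. Take $B$ to be the event that the mutant starts in $A$ and is not extinct at time $t$.
\end{proof}

\subsection{Upper bound on fixation probability}

Under $dB$ and $Db$, no graph keeps much more than $N/K$ clans alive for much longer than $K!$ generations (see \ref{app:dir}).

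\begin{lemma}
\label{lem:dir}
For $0<\epsilon<1/4$ there is a constant $C_\epsilon$ such that, for $\delta=1$, every graph and every integer $1\le K<N$,
\begin{align*}
u_V(C_\epsilon^K\,K!)\le\frac{1+5\epsilon}K+e^{-K}.
\end{align*}
\end{lemma}

Let $K$ be the largest integer for which $t=C_\epsilon^KK!$ is at most $(s\log(1/s))^{-2}$. By Stirling's formula, $K\sim1/\Lambda(s)$ as $s\to0$. In particular $K<\log(1/s)\le N$ for small $s$. Since $s\sqrt t\le1/\log(1/s)=o(\sqrt{\Lambda(s)})$, \eq{time} gives $\rho\le(1+5\epsilon+o(1))\Lambda(s)$. As $\epsilon$ is arbitrary, Theorem~\ref{thm:dir}(a) follows.

On undirected graphs we treat nodes of low and high degree separately (see \ref{app:und}).

\begin{lemma}
\label{lem:und}
Consider $dB$ or $Db$ on an undirected graph, with $r=1+s>1$.
\begin{itemize}
\item[(i)] Every node satisfies $\rho_v\le2sd_v+d_v/\sum_ud_u$.
\item[(ii)] If $D\ge1$ and $A=\{v:d_v\ge D\}$, then $u_A(t)\le e/D$ for some $t\le7D^2$.
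\end{itemize}
\end{lemma}

Take $D=s^{-1/2}$. Applying (i) outside $A$, and (ii) with \eq{time} inside $A$, we find
\begin{align*}
\rho\le2\sqrt s+\frac1N+\bigl(\sqrt e\,s^{1/4}+\sqrt{7s}\bigr)^2\le21\sqrt s+\frac1N,
\end{align*}
which is Theorem~\ref{thm:und}(a).

\subsection{Hubs and traps}

The next lemma allows us to analyse only the stage at which mutants are a minority in some large region (see \ref{app:crit}). Let $R$ be the directed diameter of the graph.

\begin{lemma}
\label{lem:crit}
Fix a mixture. Let $U:\{0,1\}^V\to[0,1]$ be non-increasing and equal to $1$ in the state without mutants. Suppose that in every state either $\LL U\le0$ at $r=1+s$, or $U\le\epsilon$ after the removal of any one mutant. Then for every $r\ge1+s$ the probability of extinction from $\xi$ is at most $U(\xi)+\epsilon N^{4R+4}$.
\end{lemma}

Now suppose that the graph contains a hub of size $n$. A \emph{trap} is a set $W$, disjoint from the hub, which induces a strongly connected subgraph and in which only one node $v_*$ receives links from outside $W$. Let $\pi$ be the stationary distribution of the ancestral walk on $W$ when jumps out of $W$ are suppressed. Let $T_*\ge1$ be any upper bound on the temperatures of the ports, and put
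\begin{align}
\label{eq:trap}
\eta=\pi_{v_*}\sum_{u\notin W}w_{uv_*},\qquad\kappa=\sum_{p\in P}w_{v_*p},\qquad\sigma=\frac s{1600}\min\Bigl(1,\frac\kappa{T_*}\Bigr).
\end{align}
Informally, $\eta$ is the rate at which the trap is overrun, and $\sigma$ bounds from below the rate at which it launches successful invasions of the hub. The two compete as follows (see \ref{app:hub}).

\begin{lemma}
\label{lem:hub}
Let $\epsilon_n=N^{4R+4}e^{1-sn/200}$. For every mixture, every trap $W$, every $v\in W$ and every $r\ge1+s$,
\begin{align*}
\rho_v\ge\frac{\pi_v\,\sigma}{\sigma+\eta}-\epsilon_n.
\end{align*}
For $r\le1/(1+s)$, every node of the graph has $\rho_v\le2\epsilon_n$.
\end{lemma}

\subsection{Lower bound on fixation probability}

Each branch of a ladder star is a trap with $v_*=z_\ell$. Take $n$ so large that $|P|\ge\max(\ell,m^2)$. All ladder nodes then have out-degree between $|P|$ and $2|P|$. The in-degree of $z_1$ is $2$, and that of $z_j$ is $j$ for $j\ge2$. Consequently, for every $\delta$,
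\begin{align*}
w(z_1,z_0)\le\frac2m\,w(z_0,z_1),\qquad w(z_j,z_{j-1})\le2\,w(z_i,z_j)\quad(1\le i<j\le\ell).
\end{align*}
For $j\ge1$, the ancestral walk can enter $\{z_j,\dots,z_\ell\}$ only by jumping from $z_{j-1}$ to $z_j$. In the stationary state this flow equals the flow out of the set. For $j=1$ we obtain $\pi_{z_1}\le2/m$. For $j\ge2$ the outflow includes the jumps from $z_j$ to $z_1,\dots,z_{j-1}$, so $\pi_{z_j}\le2\pi_{z_{j-1}}/(j-1)$. Therefore
\begin{align*}
\pi_{z_j}\le\frac2m\,\frac{2^{j-1}}{(j-1)!},\qquad\eta\le\frac{2^{\ell-1}}{(\ell-1)!},
\end{align*}
and the ladder carries a total mass of at most $2e^2/m<15/m$. Core nodes have temperature at least $1-1/m$, so $\sum_{v\in W}\pi_vT_v\ge1-16/m$.

Every upstream neighbour of a port has out-degree at least $|P|$, so we may take $T_*=\delta+(1-\delta)N/|P|$. Also
\begin{align*}
\kappa\ge\frac{1-\delta}2+\frac{\delta|P|}N\ge\frac{|P|}{2N}\,T_*.
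\end{align*}
For large $n$ this gives $\sigma\ge s^2/(32000(\ell+m+2))$, and hence
\begin{align*}
\frac\eta\sigma\le\zeta:=\frac{32000\,(\ell+m+2)\,2^{\ell-1}}{s^2\,(\ell-1)!}.
\end{align*}
Summing Lemma~\ref{lem:hub} over the $n$ branches yields
\begin{align}
\label{eq:lower}
\rho\ge\frac{n}{N(1+\zeta)}-\epsilon_n\quad\text{(spontaneous)},\qquad
\rho\ge\frac{n\,(1-16/m)}{N(1+\zeta)}-\epsilon_n\quad\text{(at birth)}.
\end{align}
Let $\ell$ be the least integer with $(\ell-1)!/2^{\ell-1}\ge\ell^2/s^2$, and let $m=\lceil\sqrt\ell\,\rceil$. As $s\to0$ we have $\ell\sim1/\Lambda(s)$, $\zeta=O(1/\ell)$ and $N/n\sim\ell$. For fixed $s$ the diameter is at most $\ell+5$, so $\epsilon_n$ decays exponentially in $N$. Together with the last statement of Lemma~\ref{lem:hub}, this proves Theorem~\ref{thm:dir}(b).

Now consider a lollipop star with $s$ and $k$ fixed. The expansion property gives $R=O(\log n)$, so the error term of Lemma~\ref{lem:hub} again decays exponentially in $N$. Under $Bd$ or $bD$, each pendant path is a trap with $\eta\le1/(kn)$ and $\kappa=1/2$, while $T_*$ can be chosen independently of $n$. Both nodes of the path have temperature at least $1/2$. For large $n$, Lemma~\ref{lem:hub} therefore gives $\rho\ge1/23$ for both mutation processes when $r\ge1+s$. It also gives the bound for deleterious mutants. The other two rules are covered by the arms (see \ref{app:arms}).

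\begin{lemma}
\label{lem:arms}
Suppose that $k(k-1)\ge\max(3600,400/c_0)/s$. There is $c_s>0$ such that, under $dB$ and $Db$, all sufficiently large lollipop stars have $\rho\ge1/(23k)$ for $r\ge1+s$, and $\rho\le e^{-c_sN}$ for $r\le1/(1+s)$.
\end{lemma}

The least admissible power of two is $k=O(s^{-1/2})$, which completes the proof of Theorem~\ref{thm:und}(b).

\section{Robustness}

\subsection{Selection and sequence}

\paragraph{Birth first}
Ladder stars retain the main property of superstars. Let $\delta=0$ and let mutation be spontaneous. Each single node $z_j$ with $2\le j<\ell$ is then a trap with $\eta\le\ell/|P|$, and the same lower bound on $\sigma$ applies. For $r\ge1+s$, Lemma~\ref{lem:hub} gives
\begin{align*}
\liminf_{n\to\infty}\rho\ge\frac{\ell-2}{\ell+m+2},
\end{align*}
which tends to $1$ as $s\to0$. If $s$ tends to zero slowly enough as $n$ grows, the fixation probability of every beneficial mutant tends to one, under $bD$ as well as under $Bd$.

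\paragraph{Occasional death-first updates}
Any fixed share $\delta>0$ of $dB$ or $Db$ updates removes this possibility. For spontaneous mutation, $r=1+s$ and $N\ge\log(1/s)$, every graph then has $\rho\le(2+o(1))\Lambda(s)$ as $s\to0$ (see \ref{app:dir}). Ladder stars are thus asymptotically optimal to within a factor of two for each such mixture.

\paragraph{Mixtures on undirected graphs}
Theorem~\ref{thm:und}(b) cannot be extended to all mixtures. Give $Bd$ weight $1/(1+r)$ and $Db$ weight $r/(1+r)$. On an undirected graph, $b_{uv}=(1/d_u+1/d_v)/(1+r)$ is then symmetric. In every state the number of mutants rises at $r$ times the rate at which it falls, so $\rho=\rho_M$, as in the circulation theorem of \citet{lieberman}. Amplification under every mixture therefore requires directed links.

\subsection{Mutations of unknown strength}

Our graphs are tuned to a minimal advantage $s$, but this can be avoided at a small cost. Fix a large integer $j_0$. For $j_0\le j\le J$ take one ladder star tuned to $2^{-j}$, with sizes asymptotically proportional to $j^{-2}$, and join consecutive stars by a two-way link between ports. Each port gains at most two neighbours, so the bounds on $\sigma$ within each star change by at most a constant factor, and those on $\pi$ and $\eta$ are unchanged. For fixed $J$, all error terms vanish as $N\to\infty$. The same applies to lollipop stars, whose arms are unaffected.

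Now let $J$ grow sufficiently slowly with $N$. Given a small $s$, count only mutants that arise in the star with $2^{-j}\le s<2^{1-j}$. We obtain one sequence of directed graphs and one sequence of undirected graphs, neither depending on $r$, such that
\begin{align*}
\liminf_{N\to\infty}\rho\ge\frac{c'\Lambda(s)}{\log^2(1/s)}\qquad\text{and}\qquad\liminf_{N\to\infty}\rho\ge\frac{c'\sqrt s}{\log^2(1/s)},
\end{align*}
respectively, for $r=1+s$ and an absolute constant $c'>0$. This holds for every small $s$, all four rules and both mutation processes, while $\rho\to0$ for every $r<1$. Both sequences exceed $\rho_M$ on a whole interval $1<r<r_0$, by a factor that diverges as $r\to1$.

\section{Conclusion}

On large unweighted graphs, the best fixation probability that can be guaranteed to a mutant with small advantage $s$, across the four update rules and the two mutation processes, is
\begin{align*}
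(1+o(1))\,\frac{\log\log(1/s)}{2\log(1/s)}\quad\text{(directed)},\qquad\Theta(\sqrt s)\quad\text{(undirected)}.
\end{align*}
The same values are optimal for $dB$ alone and for $Db$ alone. The fragility described by \citet{jlh} is therefore unavoidable if one asks for certain fixation, or even for a fixation probability that stays positive as $s\to0$. Amplification itself can be both robust and arbitrarily large.

As an example, take $s=10^{-3}$, $\ell=23$, $m=2$ and $n=10^9$. Then $\zeta<0.004$ and $\epsilon_n<e^{-2000}$. For spontaneous mutation, \eq{lower} gives $\rho>0.038$ under every rule and mixture, compared with $\rho_M\approx0.001$.

Some questions remain. Our estimates require very large populations, and we have not tried to minimize their size. The constant in the undirected result is undetermined. For deleterious mutants we have shown that fixation is exponentially unlikely, but not that it is less likely than in \eq{moran}. Finally, Lemmas~\ref{lem:dir} and~\ref{lem:und} use the absence of weights, whereas the proof of Lemma~\ref{lem:time} does not. By that lemma, a structure can give spontaneous mutants a fixation probability $\rho$ only if it keeps at least $\rho N/4$ neutral lineages alive, on average, for $\rho/(4s^2)$ generations. Long-lived neutral diversity is thus a necessary sign of amplification, and one that could be looked for in real populations.

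\appendix

\section{Neutral diversity on directed graphs}
\label{app:dir}

We prove Lemma~\ref{lem:dir}. Start the neutral process with $\delta=1$ from any set $S$ of mutants, and let $f_t(v)$ be the probability that $v$ is a mutant at time $t$. Then
\begin{align*}
\frac d{dt}f_t(v)=\sum_uw_{uv}\bigl(f_t(u)-f_t(v)\bigr).
\end{align*}
Write $f_{(1)}(t)\ge\dots\ge f_{(N)}(t)$ for the values of $f_t$ in decreasing order. By the maximum principle, $f_{(1)}$ is non-increasing.

\subsection{The largest values are nearly equal}

We claim that for $K<N$,
\begin{align}
\label{eq:flat}
\int_0^\infty\bigl(f_{(1)}(t)-f_{(K+1)}(t)\bigr)\,dt\le4^KK!.
\end{align}
Put $\omega_1=1$ and $\omega_{i+1}=\omega_i/(4i)$. The function $\Omega(t)=\sum_j\omega_jf_{(j)}(t)$ is continuous and lies in $[0,2]$. Since each $f_t(v)$ is analytic in $t$, every bounded time interval splits into finitely many pieces on which the nodes have a fixed decreasing order $v_1,\dots,v_N$. On such a piece, with $g_i=f_{(i)}-f_{(i+1)}\ge0$,
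\begin{align}
\label{eq:omega}
\Omega'=\sum_{i=1}^{N-1}g_i\Biggl[\sum_{j>i}\omega_j\sum_{a\le i}w(v_a,v_j)-\sum_{j\le i}\omega_j\sum_{a>i}w(v_a,v_j)\Biggr].
\end{align}
The first term in the bracket is at most $\sum_{j>i}\omega_j\le2\omega_{i+1}$. By strong connectivity, some $v_j$ with $j\le i$ has an upstream neighbour outside $\{v_1,\dots,v_i\}$. It has at most $i-1$ upstream neighbours inside this set, so a fraction of at least $1/i$ of them lie outside. The second term is therefore at least $\omega_i/i=4\omega_{i+1}$. Hence
\begin{align*}
\Omega'\le-2\sum_i\omega_{i+1}g_i\le-2\omega_{K+1}\bigl(f_{(1)}-f_{(K+1)}\bigr).
\end{align*}
Since $1/\omega_{K+1}=4^KK!$, integration gives \eq{flat}.

\subsection{Loss of clans}

Let $\tau=4^KK!/\epsilon$. Condition on the partition of $V$ into non-empty clans at some time $t_0$. Each clan $S$ has a function $f_t^S$ as above, with time measured from $t_0$, and $\sum_S\sum_vf_t^S(v)=N$ for all $t$. We distinguish three kinds of clan.

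First, suppose that $\max_vf^S_\tau(v)\ge1-\epsilon$. The same then holds at all earlier times. By \eq{flat}, the average of $\sum_vf^S_t(v)$ over $[0,\tau]$ is at least $K(1-2\epsilon)$. There are at most $(1+4\epsilon)N/K$ such clans.

Second, at most $\epsilon N/K$ clans have $\sum_vf_\tau^S(v)\ge K/\epsilon$.

For the remaining clans we use the inequality of \citet{harris}. It states that a monotone Markov process on $\{0,1\}^V$ which changes one coordinate at a time, started from a fixed state, has positively correlated decreasing events at every time. The neutral process is of this kind. Hence each remaining clan is empty after time $\tau$ with probability at least
\begin{align*}
\prod_v\bigl(1-f^S_\tau(v)\bigr)\ge\exp\Bigl(-\frac1\epsilon\sum_vf^S_\tau(v)\Bigr)\ge q:=e^{-K/\epsilon^2},
\end{align*}
where we used $1-f\ge e^{-f/\epsilon}$ for $0\le f\le1-\epsilon$.

With $B=(1+5\epsilon)/K$, it follows that $u_V(t_0+\tau)-B\le(1-q)(u_V(t_0)-B)$. After $\lceil K/q\rceil$ rounds we have $u_V\le B+e^{-K}$. The time used is $\lceil K/q\rceil\tau\le C_\epsilon^KK!$ for a suitable $C_\epsilon$, and $u_V$ is non-increasing. This proves the lemma.

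\subsection{Mixtures}

For $0<\delta<1$, take $\omega_{i+1}=\delta\omega_i/(4i^2)$ instead. The birth-first rates leaving any one node sum to $1-\delta$, so the first term in the bracket of \eq{omega} is at most $(2\delta+(1-\delta)i)\omega_{i+1}\le2i\omega_{i+1}$. The second term is at least $\delta\omega_i/i=4i\omega_{i+1}$. Thus \eq{flat} holds with right-hand side $(4/\delta)^K(K!)^2$, and Lemma~\ref{lem:dir} holds at time $C_{\epsilon,\delta}^K(K!)^2$. The largest $K$ for which this time is at most $(s\log(1/s))^{-2}$ satisfies $K\sim1/(2\Lambda(s))$. Then \eq{time} gives $\rho\le(2+o(1))\Lambda(s)$ for spontaneous mutation.

\section{Low and high degrees on undirected graphs}
\label{app:und}

We prove Lemma~\ref{lem:und}.

\subsection{Low degrees}

The degree-weighted count $F=\sum_vd_v\xi_v$ is a neutral martingale \citep{antal}, and we use its exponential. Let $\theta=2\log r\le2s$. By \eq{compare}, an adjacent pair of a mutant $u$ and a resident $v$ contributes to $e^{\theta F}\LL e^{-\theta F}$ at least
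\begin{align*}
\frac{e^{\theta d_u}-1}{r\,d_u}-\frac{r\,(1-e^{-\theta d_v})}{d_v}\ge\frac{e^\theta-1}r-r(1-e^{-\theta})=0,
\end{align*}
by convexity. So $e^{-\theta F}$ is a bounded submartingale. With $\Sigma=\sum_ud_u$, optional stopping gives
\begin{align*}
\rho_v\le\frac{1-e^{-\theta d_v}}{1-e^{-\theta\Sigma}}\le\theta d_v\Bigl(1+\frac1{\theta\Sigma}\Bigr),
\end{align*}
which proves (i).

\subsection{High degrees}

Condition on the set $Z_t$ of coalescing walkers. During the next unit of time let them follow independent trajectories, and delete a walker when it meets a surviving walker that precedes it in some fixed order. This realizes the coalescing system. Survivors end at distinct nodes, so
\begin{align*}
|Z_t|-|Z_{t+1}|\ge\sum_z(B_z-1)_+,
\end{align*}
where $B_z$ counts the independent trajectories that start in $Z_t\cap A$, jump exactly once and end at $z$.

The variable $B_z$ is a sum of independent indicators with means $q_{iz}\le1/(eD)$. Its mean $\lambda_z$ satisfies $\sum_z\lambda_z=|Z_t\cap A|/e$. Since $0\le e^{-q}-(1-q)\le q^2/2$,
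\begin{align*}
\E(B_z-1)_+=\lambda_z-1+\prod_i(1-q_{iz})\ge\phi(\lambda_z)-\frac{\lambda_z}{2eD},\qquad\phi(\lambda)=\lambda-1+e^{-\lambda}.
\end{align*}
The function $\phi$ is convex, and $\phi(\lambda)\ge\lambda^2/3$ on $[0,1]$. Apply Jensen's inequality over $z$ and over $Z_t$. With $\lambda=u_A(t)/e$, we obtain
\begin{align*}
u_V(t)-u_V(t+1)\ge\frac{\lambda^2}3-\frac\lambda{2eD}.
\end{align*}
If $\lambda\ge1/D$, the right-hand side is at least $1/(7D^2)$. Since $0\le u_V\le1$, this cannot happen for all of $t=0,1,\dots,\lfloor7D^2\rfloor$. This proves (ii).

\section{From invasion to fixation}
\label{app:crit}

We prove Lemma~\ref{lem:crit}. As in \citet{diaz14}, we bound the absorption time $\tau$ with a potential function. Let $\mu$ be the stationary distribution of the ancestral walk on the whole graph. For each link $u\to v$ we have $\mu_uT_u\ge\mu_vw_{uv}$, where $T_u\le N$ and $w_{uv}\ge1/N$. Some node has mass at least $1/N$, so every node has mass at least $N^{-2R-1}$.

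The function $F=\sum_v\mu_v\xi_v$ lies in $[0,1]$ and satisfies $\LL F\ge\LL_0F=0$. Before absorption some link leads from a mutant to a resident, and it acts at rate at least $1/N$. Hence
\begin{align*}
\LL(F^2)=2F\,\LL F+\sum_vc_v\mu_v^2\ge N^{-4R-3},
\end{align*}
and Dynkin's formula gives $\E\tau\le N^{4R+3}$.

Gains of mutants cannot increase $U$, and losses occur at total rate at most $N$. So $\LL U\le\epsilon N$ in every state when $r=1+s$. Raising $r$ does not slow gains or speed up losses, so the same bound holds for all $r\ge1+s$. The extinction probability is therefore at most $\E U(\xi_\tau)\le U(\xi)+\epsilon N\,\E\tau$, as claimed.

\section{Interaction of traps with the hub}
\label{app:hub}

We prove Lemma~\ref{lem:hub}. Sheltered nodes that repeatedly seed a large dense region also underlie the $Bd$ amplifiers of \citet{giakkoupis}, \citet{goldberg} and \citet{pavlogiannis}. The estimate below holds for all mixtures at once.

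Set $r=1+s$. Let $X$ and $Y$ be the numbers of mutants in $Q$ and $P$, and put
\begin{align*}
\Phi=\theta X+\gamma Y,\qquad\theta=\frac s{20},\qquad\gamma=\frac\theta{40T_*}.
\end{align*}
We first show that
\begin{align}
\label{eq:hub}
\LL e^{-\Phi}\le-\sigma\,\xi_{v_*}e^{-\Phi}\qquad\text{whenever }X\le n/10.
\end{align}

Nodes of $Q$ have in- and out-degree $d=n+|P|-1\in[n,1.05n]$, and satisfy $x_v,y_v\le1/5$. Consider a mutant and a resident in $Q$. The rate at which the first replaces the second exceeds the reverse rate by at least $1/d$ times
\begin{align*}
s,\qquad1-\frac1{1+4s/5},\qquad\frac{1+s}{1+s/5}-1,\qquad1-\frac1{1+s}
\end{align*}
under $Bd$, $bD$, $dB$ and $Db$, respectively. Each of these is at least $s/2$. A link from a port into $Q$ has $1/(3n)\le w\le1/n$. Therefore
\begin{align*}
\LL X\ge\frac{sX(n-X)}{2d}-\frac{X|P|}n+\frac{Y(n-X)}{3n}\ge0.3\,(sX+Y).
\end{align*}
Every link into $Q$ has $w\le1/d$, so the total rate of type changes in $Q$ is at most $r(X+Y)+X\le3(X+Y)$. We use $e^z\le1+z+z^2$ for $|z|\le1$. Changes in $Q$ then contribute to $e^\Phi\LL e^{-\Phi}$ at most
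\begin{align*}
-0.3\,\theta(sX+Y)+3\theta^2(X+Y)\le-\theta Y/10.
\end{align*}

Losses in $P$ contribute at most $YT_*(e^\gamma-1)\le\theta Y/20$. Gains in $P$ contribute at most $-\gamma/2$ times their total rate. If $Y\ge1$, the sum of all contributions is at most $-\theta/20\le-\sigma$. If $Y=0$, gains in $P$ occur at rate at least $\kappa\xi_{v_*}$, so the sum is at most $-\gamma\kappa\xi_{v_*}/2\le-\sigma\xi_{v_*}$. This proves \eq{hub}. The same calculation shows that $\LL e^{-\Phi}\le0$ for $X\le n/10$, without reference to a trap.

Next let $M=\sum_{v\in W}\pi_v\xi_v\in[0,1]$. By stationarity of $\pi$, the links inside $W$ contribute nothing to $\LL_0M$, so
\begin{align*}
\LL M\ge\LL_0M=\pi_{v_*}\sum_{u\notin W}w_{uv_*}(\xi_u-\xi_{v_*})\ge-\eta\,\xi_{v_*}.
\end{align*}
Put $\beta=\sigma/(\sigma+\eta)$ and $U=(1-\beta M)e^{-\Phi}$. The two factors depend on disjoint sets of nodes, and only one node changes at a time. For $X\le n/10$ it follows that
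\begin{align*}
\LL U\le\bigl(\beta\eta-(1-\beta)\sigma\bigr)\,\xi_{v_*}e^{-\Phi}=0.
\end{align*}
For $X>n/10$, we have $U\le e^{1-sn/200}$ after the removal of any one mutant. A single mutant at $v\in W$ has $U=1-\beta\pi_v$, so Lemma~\ref{lem:crit} gives the first claim.

For $r\le1/(1+s)$, exchange the types and apply Lemma~\ref{lem:crit} to $U=e^{-\Phi}$. The fitter type starts on at least $n-1$ nodes of $Q$, so it dies out with probability at most $e^{-\theta(n-1)}+\epsilon_n\le2\epsilon_n$.

\section{Arms of the lollipop star}
\label{app:arms}

We prove Lemma~\ref{lem:arms}. A clique at the end of a path is the classical way to delay a random walk on an undirected graph \citep{brightwell}. The tree spreads the influence of this clique over many nodes of low degree, and the twins ensure that selection acts wherever the two types meet outside the cliques.

Set $r=1+s$. For $Db$ we multiply all rates by $\sqrt r$, which does not affect the sign of $\LL U$ for any function $U$. Throughout this appendix, $\LL$ and $c_v$ refer to the rescaled rates.

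\subsection{Selection on twins}

Write $\LL\xi_v=x_v-\xi_v+a_v$, so that $a_v$ is the drift due to selection. We claim that $a_v\ge0$ for all $v$, and that twins $v,v'$ outside the cliques satisfy
\begin{align}
\label{eq:twins}
a_v+a_{v'}\ge\frac s{50}\,(c_v+c_{v'}).
\end{align}

Under $Db$, a resident changes type at rate $\sqrt r\,x_v$ and a mutant at rate $(1-x_v)/\sqrt r$. Hence $a_v\ge(1-r^{-1/2})c_v\ge sc_v/4$ at every node.

Under $dB$ we have $a_v=sx_v(1-x_v)/(1+sx_v)$ and $c_v\le1$. If $c_v+c_{v'}>0$, the common closed neighbourhood of the twins contains both types. It is the union of their two open neighbourhoods, and these intersect. So one of the open neighbourhoods, say that of $v$, contains both types. As $d_v\le9$, we have $x_v(1-x_v)\ge8/81$ and $a_v\ge s/25$. This gives \eq{twins}.

\subsection{Weights along an arm}

Define $h=0$ on all cliques and on the second part of the graph. Let $I=1/(k+1-1/k)\le1/k$. Moving from a terminal towards the leaves, let $h$ increase by $I$ along each link of the path and by $I/2^i$ along each link at depth $i=1,\dots,\log_2k$ of the tree. Twins receive equal values. Then $h=1$ on all leaves.

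Write $\Delta h(v)=\sum_{u\sim v}(h(u)-h(v))$. This equals $2I$ at each terminal twin, $-2I/k$ at each leaf twin, and $0$ elsewhere.

Fix an arm other than the one linked to the second part. Put $g=1-h$ on this arm and $g=0$ elsewhere. Then $\Delta g=-2I$ at the two terminal twins of this arm, and $\Delta g\ge0$ at all other nodes. Define
\begin{align*}
\theta=\frac s{3600},\qquad\Gamma=\sum_vd_vg(v),\qquad\theta_v=\theta\,d_vh(v),\qquad m_v=\frac{d_vg(v)}\Gamma.
\end{align*}
The clique alone gives $\Gamma\ge k(k-1)\ge1/\theta$. Hence $\theta_v$ and $m_v$ are both at most $9\theta$ wherever $\theta_v>0$.

Let $\Phi=\sum_v\theta_v\xi_v$ and $M=\sum_vm_v\xi_v\in[0,1]$. Let $X$ be the number of mutants among all $2kn$ leaf twins, and $Y$ the number among the two terminal twins of the chosen arm. For any function $\varphi$ on the nodes, $\sum_vd_v\varphi(v)(x_v-\xi_v)=\sum_v\xi_v\Delta\varphi(v)$. Therefore
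\begin{align}
\label{eq:drift}
\LL\Phi=2\theta I\Bigl(Y-\frac Xk\Bigr)+\sum_v\theta_va_v,\qquad\LL M\ge-\frac{2IY}\Gamma.
\end{align}

\subsection{Bounds on fixation probability}

Put $U=(1-M/2)e^{-\Phi}$ and $\alpha=1-M/2\in[1/2,1]$. If $\xi_v$ changes by $\varepsilon=\pm1$, the change in $U$, multiplied by $e^\Phi$, is
\begin{align*}
\alpha\bigl(e^{-\varepsilon\theta_v}-1\bigr)-\frac{\varepsilon m_v}2e^{-\varepsilon\theta_v}\le-\varepsilon\Bigl(\alpha\theta_v+\frac{m_v}2\Bigr)+\theta_v(\theta_v+m_v).
\end{align*}
Summing over nodes and using Eqs.~(\ref{eq:twins}) and~(\ref{eq:drift}), we obtain
\begin{align*}
e^\Phi\LL U&\le-\alpha\,\LL\Phi-\tfrac12\LL M+18\theta\sum_v\theta_vc_v\\
&\le IY\Bigl(\frac1\Gamma-\theta\Bigr)+\frac{2\theta X}{k^2}-\Bigl(\frac s{100}-18\theta\Bigr)\sum_v\theta_vc_v\\
&\le\frac{2\theta X}{k^2}-\frac s{200}\sum_v\theta_vc_v.
\end{align*}

Suppose that $X\le kn/2$. The leaf twins contain two disjoint copies of the cubic graph, and mutants occupy at most half of each. At least $c_0X$ links among the leaf twins therefore join different types. Also, $d_vc_v$ is at least half the number of neighbours of $v$ that have the other type. Hence $\sum_v\theta_vc_v\ge\theta c_0X$, and $\LL U\le0$ because $k^2\ge400/(c_0s)$. If instead $X>kn/2$, then $U\le e^{-\theta(kn/2-1)}$ after the removal of any one mutant.

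Since $R=O(\log n)$, Lemma~\ref{lem:crit} applies with an error $\epsilon'$ that is exponentially small in $N$. For $r\ge1+s$ it gives $\rho_v\ge m_v/2-\epsilon'$ on the chosen arm. The weights $m_v$ sum to $1$, and there are $n-1$ eligible arms, so
\begin{align*}
\rho\ge\frac{n-1}{2N}-\epsilon'\ge\frac1{23k}
\end{align*}
for large $n$. For $r\le1/(1+s)$ we exchange the types. The fitter type starts with $X\ge2kn-1$, so it dies out with probability at most $e^{-\theta(2kn-1)}+\epsilon'$. This completes the proof.

\end{document}
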